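# Complete transmutation of string loops in the Schwarzschild–de Sitter geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of the energy of a current-carrying string loop can be converted into motion along the axis of a Schwarzschild or Schwarzschild–de Sitter black hole. Kinematics limits the ejection Lorentz factor to $\gamma\le E/E_{\min}$, where $E_{\min}$ is the rest energy of a non-oscillating loop ($E_{\min}=2J$ in the Schwarzschild case). Numerical work has produced relativistic ejections, but has left open whether this limit can be reached. We prove that it is reached exactly, at every speed. For every $\gamma>1$ and every cosmological parameter $0\le\Lambda M^2/3\le10^{-5}$, some loop released from rest at $3M<r<24M$ is ejected with Lorentz factor $\gamma$ and no residual oscillation. Its current parameter satisfies $4M<J<24M$. For $J\le4M$ such complete transmutation is impossible at any energy. In the Schwarzschild spacetime each $\gamma$ is realized by infinitely many complete transmutations.

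## I. INTRODUCTION

A circular string threaded on the axis of a black hole oscillates between an outer barrier due to its tension and an inner barrier due to its current. Larsen [1] showed numerically that the gravitational field exchanges energy between this oscillation and the translation along the axis, and called the process transmutation. The motion is in general chaotic [1,2]. Jacobson and Sotiriou [3] proposed transmutation as a toy model of jet formation and found ejection speeds up to $v\simeq0.39$. The model was extended to the Schwarzschild–de Sitter (SdS) spacetime in [4].

Stuchlík and Kološ [5] found much faster ejections of loops starting from rest. They reported $v\simeq0.93$ for $J=2M$, but only $v\simeq0.5$ for $J=11M$, and associated ultrarelativistic ejection with small currents. They also noted that the energy $2J$ cannot be converted, which gives the limit $\gamma\le E/2J$. Their ultrarelativistic example has $\gamma\simeq2.7$, against a limit of $4.8$. Later studies compared numerically sampled Lorentz factors with the kinematic limit in braneworld [6], Kerr [7], magnetized [8] and charged [9] backgrounds. Values $\gamma\sim100$ were obtained near naked singularities [6]. To our knowledge, none of this work decides whether the limit can be attained.

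Here we show analytically that a nonrotating, uncharged black hole attains the limit at every prescribed speed. No expansion in the energy or in the field strength is used.

We follow a non-oscillating loop backwards in time and ask whether it ever comes to rest. Incoming non-oscillating loops were integrated in [1], and the time-reversal link between capture and ejection was noted in [3]. Our general tools are classical: a shooting argument of Ważewski type [10], a monotonic energy function of Sonin type [11], and the phase winding near parabolic escape known from the Sitnikov problem [12]. All the required estimates are derived below.

## II. CURRENT-CARRYING STRING LOOPS

### A. Equations of motion

We set $c=G=M=1$ and take unit string tension; the letters $c$ and $G$ are reused below. The metric is

$$ds^2=-A\,dt^2+A^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad A=1-\frac2r-\lambda r^2, \tag{1}$$

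with $\lambda=\Lambda M^2/3$. Throughout, $0\le\lambda\le10^{-5}$. The loop has radius $x=r\sin\theta$ and height $y=r\cos\theta$. For energy $E$ and current parameter $J>0$, its motion is generated by [1,5]

$$H=\frac12\left(AP_r^2+\frac{P_\theta^2}{r^2}-\frac{E^2}{A}+m^2\right)=0,\qquad m(x)=x+\frac{J^2}{x}. \tag{2}$$

A dot denotes the derivative with respect to the affine parameter $\zeta$, which we call time. We write

$$\ell=P_\theta=y\dot x-x\dot y,\qquad W=m^2+\frac{\ell^2}{r^2},\qquad f(x)=\frac{J^4}{x^3}-x. \tag{3}$$

Hamilton's equations give

$$\dot r^2=E^2-AW,\qquad \dot\theta=\ell/r^2,\qquad \dot\ell=y f(x), \tag{4}$$

$$r\ddot r=\left(1-\frac3r\right)W-2A(x^2+J^2), \tag{5}$$

$$\dot W=-\frac{2\dot r}{r}\left(W-2x^2-2J^2\right). \tag{6}$$

These equations are regular at both horizons. They are invariant under time reversal and under $y\to-y$. In Cartesian form they read

$$\ddot x=-\tfrac12U'(x)-kx,\qquad \ddot y=-\left[k-2\lambda(x^2+J^2)\right]y, \tag{7}$$

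$$U=(1-\lambda x^2)m^2,\qquad k=\frac{3W-4x^2-4J^2}{r^3}, \tag{8}$$

with the constraint

$$E^2=\dot x^2+\dot y^2+m^2-\left(\frac2r+\lambda r^2\right)W. \tag{9}$$

### B. Decomposition of the string energy

Far from the black hole $k\to0$, and the radius oscillates in the potential $U$. The stable minimum of $U$ lies at $x=R$, where

$$J^2=R^2(1-2\epsilon),\qquad \epsilon=\lambda R^2.$$

For $\lambda>0$ we need only $R\le24$, so that $\epsilon\le0.00576$ and $J$ increases with $R$. For $\lambda=0$, $R=J$ is unrestricted. Define

$$N^2=2(R^2+J^2)=4R^2(1-\epsilon),\qquad E_{\min}^2=U(R)=N^2(1-\epsilon)^2. \tag{10}$$

With $\sigma=R^2-x^2$ one has the identities

$$U-E_{\min}^2=\frac{\sigma^2}{x^2}\left[(1-2\epsilon)^2-\lambda x^2\right],\qquad m^2-N^2=\frac{\sigma^2-\epsilon N^2R^2}{x^2}. \tag{11}$$

The oscillation energy $e=\dot x^2+U-E_{\min}^2$ obeys $\dot e=k\dot\sigma$. For $x\le R$ it satisfies

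$$e\ge c\left(\dot x^2+\frac{\sigma^2}{x^2}\right),\qquad c=1-5\epsilon. \tag{12}$$

An escaping loop that oscillates about $R$ has rest energy $E_0$, given by $E_0^2=E_{\min}^2+\lim e$. Its ejection Lorentz factor is

$$\gamma=E/E_0\le E/E_{\min}. \tag{13}$$

For $\lambda=0$ this is the usual Lorentz factor at infinity, and $E_{\min}=2J$. Its meaning for $\lambda>0$ is explained in Sec. V.

We call an escaping loop *cold* if $x\to R$ and $\dot x\to0$. A *complete transmutation* is a motion that starts from rest and escapes cold, so that equality holds in (13). We always assume $E>E_{\min}$ and put

$$p^2=\frac{E^2-E_{\min}^2}{1-\epsilon}>0.$$

### C. Radial turning points

At a point with $\dot r=0$ we have $A>0$, and Eqs. (4)–(6) give

$$rA\ddot r=\left(1-\frac3r\right)E^2-2A^2(x^2+J^2),\qquad r^3\,\frac{d\ddot r}{d\zeta}=-4Axy\ell. \tag{14}$$

We shall use the following consequence:

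$$\dot r=0,\quad r\ge4,\quad x\le R\quad\Longrightarrow\quad \ddot r>0. \tag{15}$$

To prove it, note that $A\le(1-2/r)(1-\lambda x^2)$, and that $(1-2/r)^2\le1-3/r$ for $r\ge4$. The function $2(1-\lambda x^2)^2(x^2+J^2)$ increases on $0\le x\le R$ and equals $E_{\min}^2$ at $x=R$. Hence $rA\ddot r\ge(1-3/r)(E^2-E_{\min}^2)>0$.

Equation (5) also gives $\ddot r<0$ everywhere between the black hole horizon and $r=3$, including $r=3$. A loop that reaches $r=3$ from outside therefore does so with $\dot r<0$, and is captured.

## III. COLD STRING LOOPS APPROACHING THE BLACK HOLE

### A. Motion far from the black hole

We first construct the time reverse of a cold ejection. Let $\omega^2=U''(R)/2>0$ and $\delta=(\omega(x-R),\dot x)$.

For large $y$ and small $\delta$, Eq. (9) is a quadratic in $\dot y$ with exactly one negative root, $\dot y=-P(\delta,y)$. This root is comparable to $(p^2+\lambda N^2y^2)^{1/2}$, and $\partial_\delta P=O(P)$. It follows that $W=O(1)$, and that $k$ and $\partial_\delta k$ are $O(y^{-3})$. With $y$ as independent variable, Eq. (7) becomes

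$$\frac{d\delta}{dy}=\Omega(y)\delta+g(\delta,y),\qquad g=O(|\delta|^2+y^{-3}),\qquad \partial_\delta g=O(|\delta|+y^{-3}),$$

where $\Omega$ is antisymmetric.

Let $T(y,y')$ be the rotation generated by $\Omega$, and consider the map

$$\delta\mapsto-\int_y^\infty T(y,y')\,g(\delta(y'),y')\,dy'.$$

For suitable $C$ and large $y_1$, it preserves the set of functions with $|\delta|\le Cy^{-2}$ on $y\ge y_1$. It is a contraction of this set in the supremum norm. We call its fixed point the *cold orbit*.

The constants are locally uniform in the parameters. By dominated convergence the cold orbit depends continuously on $R$ and $E$, and also on $M\ge0$ if the mass is restored.

Every solution in this region obeys

$$\left|\frac{d\sqrt e}{dy}\right|\le{\rm const}\cdot y^{-3}, \tag{16}$$

because $\dot e=-2kx\dot x$. Any solution with $\delta\to0$ therefore has $\delta=O(y^{-2})$, so the cold orbit is unique. Consequently, a complete transmutation with given $(J,E)$ exists exactly when the cold orbit comes to rest somewhere.

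### B. Monotonic quantities

Far away the cold orbit has $\dot r<0$ and $\ell>0$. We call the *approach* the part of the orbit up to and including its first zero of $\dot r$ or its first arrival at $r=3$. Along the approach we use $r$ as independent variable and define

$$G=r^2(W-N^2),\qquad \kappa=\frac{3G/r^2+N^2+2\sigma}{r^3},\qquad \Psi=e-\sigma\kappa. \tag{17}$$

Then $k=\kappa+2\sigma/r^3$. Equation (6) and $\dot e=k\dot\sigma$ give the exact relations

$$\frac{dG}{dr}=-4r\sigma,\qquad \frac{d\Psi}{dr}=\frac{\sigma B}{r^4},\qquad B=\frac{15G}{r^2}+3N^2+18\sigma. \tag{18}$$

Three properties of the approach follow.

**(a) The loop stays inside its asymptotic radius:**

$$\Psi<0,\qquad x<R. \tag{19}$$

At large $r$ we have $\sigma=O(r^{-2})$. Hence $G=o(r^2)$, $\Psi=O(r^{-4})$, and $0<B\le\frac72r^3\kappa$.

Where $\sigma\ge0$, $d\Psi/dr\ge0$. Where $\sigma<0$, we have $\Psi\ge|\sigma|\kappa>0$ and thus $d\Psi/dr\ge-7\Psi/(2r)$. So $r^{7/2}\Psi$ is nondecreasing wherever it is positive. Since it tends to zero, $\Psi\le0$ at large $r$, and therefore $\sigma\ge0$ there. By (7), $\sigma$ cannot vanish on an interval, so in fact $\Psi<0$ at large $r$.

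Further in, as long as $\sigma\ge0$, the inequality $W\ge4J^2$ gives $B\ge12R^2(1-6\epsilon)>0$. Thus $\Psi$ keeps decreasing as the loop moves inwards. A zero of $\sigma$ would require $\Psi=\dot x^2\ge0$, which is impossible. This proves (19).

**(b) $G$ has a lower bound.** By (12) and (19), $c\sigma^2/x^2\le e<\sigma\kappa$. Hence $\sigma$ and $\dot x$ are $O(r^{-3})$, $\Psi=O(r^{-6})$, and $G$ has a limit $G_\infty$. Equations (3), (11) and (9) give

$$G=R^2\dot y^2-\epsilon N^2r^2+o(1),\qquad \dot y^2=E^2-m(R)^2+\lambda N^2r^2+\lambda G+o(1).$$

Eliminating $\dot y^2$ yields $G_\infty=R^2(p^2-\epsilon N^2)$. We now integrate (18), using $\sigma>0$ and $\sigma\ge R^2-r^2$, and obtain

$$G>R^2(p^2-\epsilon N^2)+\left[\max(R^2-r^2,0)\right]^2. \tag{20}$$

**(c) $\ell>0$ as long as $y\ge0$.** A first zero of $\ell$ cannot lie at $y=0$, since then $y=\dot y=0$ and $y\equiv0$ by (7). At a first zero with $y>0$ we would have $\dot\ell\le0$, so $J\le x\le\min(r,R)$. Since $m$ increases for $x\ge J$, Eq. (11) would give

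$$G=r^2(m^2-N^2)\le\left[\max(R^2-r^2,0)\right]^2-\epsilon N^2R^2.$$

This contradicts (20).

### C. Capture for small currents

**Result 1.** *For $J\le4$ and every $E>E_{\min}$, the cold orbit falls into the black hole with $\dot r<0$ throughout. Complete transmutation is therefore impossible for $J\le4$.*

In this range $R^2\le16.01$, $\epsilon<1.7\times10^{-4}$ and $c>0.999$. Consider

$$V=G+\frac{r^5\Psi}{6R^2}.$$

The terms containing $G$ cancel in its derivative, and (18) gives

$$\frac{dV}{dr}=-\left(4+\frac{N^2}{3R^2}\right)r\sigma+\frac{8r\sigma^2+5r^4e}{6R^2}\ \ge\ -\frac{16}{3}r\sigma+\frac{5c\,r^4\sigma^2}{6R^4}\ \ge\ -\frac{128R^4}{15c\,r^2}.$$

Since $V(\infty)=G_\infty\le R^2p^2$, everywhere on the approach

$$V\le R^2p^2+\frac{128R^4}{15c\,r}<17p^2+\frac{35N^2}{r}. \tag{21}$$

Suppose that $\dot r=0$ at some $r\ge3$. Then $G=r^2(E^2-AN^2)/A$. Treating $r\ge6$ and $r<6$ separately gives

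$$(1-\epsilon)^2-A\ge\frac2r+\lambda(r^2-2R^2)\ge(1-6\epsilon)\frac2r.$$

Together with $A\le1-2/r$, this yields

$$G\ge0.998\,\frac{r^3}{r-2}\left(p^2+\frac{2N^2}{r}\right). \tag{22}$$

At the same point $\dot x=\ell\cos\theta/r$, while (11) gives $\ell^2/r^2\ge G/r^2-\sigma^2/x^2$. By (12), $e\ge c(G\cos^2\theta+\sigma^2)/r^2$. Therefore

$$r^5\Psi\ge G\left(c\,r^3\cos^2\theta-3\sigma\right)+(cr-2)r^2\sigma^2-r^2N^2\sigma.$$

We use $r^3\cos^2\theta\ge3y^2=3(r^2-R^2+\sigma)$ and $\sigma\le R^2$ to obtain

$$V\ge\frac G2\left(1+\frac{cr^2}{R^2}\right)-\frac{r^2N^2}{6}.$$

Inserting (22) gives

$$V\ge\frac{r^3}{r-2}\left[\left(0.99+0.062r^2\right)\frac{p^2}{2}+\left(0.99+0.062r^2-\frac{r-2}{6}\right)\frac{N^2}{r}\right].$$

The prefactor and both parentheses increase for $r\ge3$. Their values at $r=3$ give $V>20p^2+37N^2/r$, which contradicts (21).

If the approach lasted forever, $G$ and $W$ would stay bounded by (18). The orbit would then have a limit point with $\dot r=0$ and $r\ge3$, to which the same contradiction applies. The loop therefore reaches $r=3$ and is captured, which proves Result 1.

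For $J\le4$ and fixed $E$, the supremum of $\gamma$ over loops released from rest is in fact strictly below $E/E_{\min}$. Otherwise, reverse in time a sequence of ejections with $E_0\to E_{\min}$. By (16) and uniqueness, their states at $y=y_1$ converge to the state of the cold orbit. They are then eventually captured with $\dot r<0$ throughout, and so never come to rest.

### D. Estimates for a large current

For $R=24$ we need two further facts. Here $c\ge0.9712$, $2290<N^2\le2304$ and $J^2>569$.

**(d) The approach stays in $r>16$.** At $r=16$ we have $A>0.872$, and (20) would give

$$AW>0.872\left(0.987N^2+2.25p^2+400\right)>N^2+p^2\ge E^2.$$

This contradicts (4).

**(e) $\dot y$ does not vanish on the approach.** Suppose that $\dot y=0$. Equation (9) and $r^2W\ge x^2m^2$ give $E^2\le E_{\min}^2+e-2W/r$. Hence

$$re>8J^2>4552. \tag{23}$$

On the other hand $\ell=y\dot x$, so $G/r^2\le\dot x^2+\sigma^2/x^2\le e/c$. The inequality $\Psi<0$ then becomes

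$$e\left(r^3-3\sigma/c\right)<\sigma(N^2+2\sigma), \tag{24}$$

and $r^3-3\sigma/c>0$ by (d). Inserting $e\ge c\sigma^2/(R^2-\sigma)$ gives

$$\sigma\left(cr^3+N^2-2R^2-\sigma\right)<R^2N^2.$$

The parenthesis exceeds $3978+2290-1728=4540$, so $\sigma<293$. Equation (24) now yields

$$re<\frac{293\cdot2890\;r}{r^3-906}<4250\qquad(r>16).$$

This contradicts (23).

## IV. STRING LOOP TRANSMUTATION AND EJECTION SPEED

### A. Complete transmutation near the black hole

**Result 2.** *Let $0\le\lambda\le10^{-5}$ and $\gamma>1$. There are a current $4<J<24$ and a point with $3<r_0<24$ such that the loop released from rest at that point escapes cold, with Lorentz factor exactly $\gamma=E/E_{\min}$. The loop crosses the equatorial plane once, and its radius never exceeds its final value $R<24$.*

We fix $\lambda$ and $\gamma$ and set $E=\gamma E_{\min}(R)$. We vary $R$ over $[R_1,24]$, where $R_1$ corresponds to $J=4$.

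For each cold orbit, let $\zeta_1\le\infty$ be the first time at which $\ell=0$ or $r=3$. The angle $\theta$ increases strictly until $\zeta_1$. Let $D$ be the open region where $r>4$ or $y<0$.

We call the orbit *scattered* if $\dot r>0$ at some time before $\zeta_1$ while the loop is in $D$. This is an open condition on $R$. An orbit that is not scattered has the following four properties.

**(i) Before $\zeta_1$, $\dot r<0$ whenever $r\ge4$, and $x\le R$.** By (15) and (19), a first zero of $\dot r$ at $r\ge4$ would be a strict minimum of $r$, and the orbit would be scattered. Once the loop is in $r<4$ it cannot return to $r=4$. Indeed, it would arrive either with $\dot r>0$, or with $\dot r=0$ and $\ddot r>0$, and would again be scattered. So $x<R$ on the approach, and $x<4\le R$ afterwards.

**(ii) $\ell$ can first vanish only in $y<0$.** On the approach this is property (c). After the approach we have $x<4\le J$, so $\dot\ell=yf\ge0$ while $y\ge0$.

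**(iii) Before $\zeta_1$, $\dot r<0$ whenever $y\le0$.** In $y<0$ we have $\dot r\le0$ by assumption. A zero would be a local maximum of $\dot r$, which requires $d\ddot r/d\zeta\le0$. But (14) gives $d\ddot r/d\zeta>0$, because $y<0$ and $\ell>0$.

A zero of $\dot r$ at $y=0$ would make the orbit symmetric under reflection combined with time reversal. It would then retrace its incoming branch in $y<0$, with $\ell>0$ and $r>3$, and would be scattered.

**(iv) $\zeta_1$ is finite.** Suppose it is not. If the loop enters $r<4$ with $y\ge0$, then $\ell$ is nondecreasing there, so it passes into $y<0$ in finite time. In every case $r$ and $\theta$ are therefore eventually monotonic. Also $W$ stays bounded, by (18) on the approach and by $W\le E^2/A$ in $r<4$. The orbit thus tends to an equilibrium.

By (15) this equilibrium has $r<4$, and hence $y<0$. There $\dot\ell=0$ requires $x=J$. Equation (5) then requires $\lambda r^3=1$, which is impossible for $r<4$.

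These properties leave two possibilities at $\zeta_1$. Either $\dot r<0$, and we call the orbit *plunging*, or $\dot r=\ell=0$ and the loop is at rest.

Plunging is also an open condition. If $r(\zeta_1)=3$, that sphere is crossed transversally. Otherwise $\ell(\zeta_1)=0$ with $y<0$, and we claim that $\dot\ell<0$. If $\dot\ell=0$, then $x=J$ and

$$\ddot\ell=-4y\dot x=-4y\dot r\sin\theta<0.$$

This would make $\ell$ negative just before $\zeta_1$, a contradiction.

In both cases, nearby orbits reach their own $\zeta_1$ at most slightly later. By (i) and (iii), the given orbit has $\dot r<0$ on the closure of $D$ up to and slightly beyond $\zeta_1$. Nearby orbits inherit this property, so they are plunging too.

It remains to examine the two ends of the interval. The orbit with $R=R_1$ is plunging, by Result 1.

The orbit with $R=24$ is scattered. If it were not, then (d), (i), (ii) and (iv) would show that it is still on its approach at $\zeta_1$, with $\ell=0$, $y<0$ and $\dot r\le0$. There $\dot y=\dot r\cos\theta\ge0$, whereas $\dot y<0$ far away. So $\dot y$ would vanish on the approach, contrary to (e).

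An interval is not the union of two disjoint nonempty open sets. Hence for some $R_1<R<24$ the cold orbit is at rest at $\zeta_1$. It has crossed the equatorial plane once, at $r=x\le R$, and has moved inwards since. Therefore $3<r_0<R$. Reversing time proves Result 2.

Exact coldness requires tuning, but nearly complete transmutation does not. By continuous dependence and (16), $E_0$ is arbitrarily close to $E_{\min}$ for all release points in a small enough neighbourhood of the one just found.

### B. Transmutation in the Schwarzschild spacetime

The loops of Result 2 start compressed: $\dot\ell\le0$ at $\zeta_1$ implies $x_0\le J$. In the Schwarzschild spacetime, wide loops that initially contract can also be converted completely.

**Result 3.** *Let $\lambda=0$ and $\gamma>1$. There is an infinite sequence of complete transmutations with Lorentz factor $\gamma$, currents $J_n\to J_*>4$, and release heights $y_n\to-\infty$. The release radii tend alternately to the outer and inner turning radii $J_*(\gamma\pm\sqrt{\gamma^2-1})$.*

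We put $E=2\gamma J$ and introduce

$$Y=(r-2)\cos\theta,\qquad Q=\frac{\dot Y}{A^2}=\frac{\dot r\cos\theta}{A^2}-\frac{\ell\sin\theta}{rA}. \tag{25}$$

When $Q$ is differentiated using (4) and (5), the string force cancels and leaves

$$\dot Q=-\frac{E^2+3\dot r^2}{r^3A^4}\,Y. \tag{26}$$

At large distances $Q=\dot y+O(1/r)$. Along the cold orbit, $Q$ thus starts at $-p$, decreases while $y>0$, and increases while $y<0$.

Let $\mathcal E$ be the set of $J\ge4$ whose cold orbit has $r>3$ and $Q<0$ at all times. Such an orbit crosses the equatorial plane in finite time, and then $Y\to-\infty$. Otherwise $r$ would be bounded, and (26) would make $Q$ positive.

The set $\mathcal E$ is closed, because a first arrival at $r=3$ and a first zero of $Q$ are both transversal. It does not contain $J=4$, by Result 1.

The set $\mathcal E$ is also nonempty. Large $J$ at fixed $\gamma$ is equivalent to small $M$ at fixed $J$. For $M=0$ the cold orbit is the line $x=J$, $\dot y=-p$. For small $M$ it follows this line far into $y<0$. Beyond that point $k=O(|y|^{-3})$, so by (7) $\dot y^2$ changes only by $O(1/|y|)$, and $Q$ stays negative.

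The last estimate also shows that an orbit in $\mathcal E$ with $\lim Q<0$ is an interior point of $\mathcal E$. Therefore the orbit with $J_*=\min\mathcal E>4$ has $Q\to0$.

Choose a late time $\zeta_a$ at which this orbit has large $|Y|$ and small $|Q|$. For $J$ slightly below $J_*$, the orbit has $r>3$ and $Q<0$ up to $\zeta_a$. It then recedes further for as long as $Q<0$. Since $J\notin\mathcal E$, $Q$ has a first zero $\zeta_Q$. This zero is transversal, so it is continuous in $J$. Moreover $\zeta_Q\to\infty$ and $Y(\zeta_Q)\to-\infty$ as $J\uparrow J_*$.

Throughout $[\zeta_a,\zeta_Q]$, both $1/r$ and $|Q|$ are uniformly small. By (7) and (9), the point $(x,\dot x)$ stays close to the oval $\dot x^2+m^2=E^2$, and $\ddot x$ stays close to $f(x)$. This oval encloses $(J,0)$. The phase $\varphi=\arg(x-J-i\dot x)$ obeys

$$\dot\varphi=\frac{\dot x^2-(x-J)\ddot x}{\dot x^2+(x-J)^2}\ge{\rm const}>0,$$

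because $(x-J)f(x)<0$ for $x\ne J$.

Thus $\varphi(\zeta_Q)$ is continuous in $J$ and diverges as $J\uparrow J_*$. It equals $n\pi$ for every large integer $n$, at values $J_n\to J_*$. For these values $Q=\dot x=0$ at $\zeta_Q$, and (25) then forces $\dot r=\ell=0$.

The loop is therefore at rest, with $x>J$ for even $n$ and $x<J$ for odd $n$. The limiting radii follow from $E^2=Am^2$ with $A\to1$. This proves Result 3.

## V. INFLUENCE OF THE COSMOLOGICAL CONSTANT

Results 1 and 2 hold on the whole interval $0\le\lambda\le10^{-5}$, with the same constants for all $\gamma$. This interval contains the illustrative value $7\times10^{-7}$ used in [5], as well as the far smaller values of astrophysical black holes.

The factor (13) measures the acceleration produced by the black hole, with the later cosmic acceleration removed. For a completely transmuted loop, static observers measure the local Lorentz factor

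$$\gamma_{\rm loc}=\frac{E}{\sqrt A\,m(x)}=\gamma\,\sqrt{\frac{1-\epsilon}{A(r)}}\;\frac{m(R)}{m(x)}. \tag{27}$$

By (19), $0<R^2-x^2<x^2\kappa/c$ on the outer part of the trajectory, so the last factor is $1+O(r^{-3})$.

At the static radius $r_s=\lambda^{-1/3}$ we have $A=1-3\lambda^{1/3}$, and $\gamma_{\rm loc}$ is close to $\gamma$ for small $\lambda$. At the cosmological horizon $\gamma_{\rm loc}$ diverges, in agreement with [5]. The cosmic repulsion thus accelerates the loop further, while its radius continues to settle to $R$.

## VI. CONCLUSIONS

We have shown that the kinematic limit of the transmutation effect is attained in the field of Schwarzschild and SdS black holes. Our findings are the following.

- Every Lorentz factor $\gamma>1$ is produced exactly, from rest and with no residual oscillation, by a loop released at $3M<r_0<24M$. No loop with the same $E$ and $J$ can be ejected with a larger Lorentz factor.

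- Arbitrarily fast ejection does not require a small current. The loops of Result 2 have $4M<J<24M$, and they cross the equatorial plane only once. Rotation, charge, magnetic fields and naked singularities are not needed.

- For $J\le4M$ the kinematic limit is missed at every energy. This includes the value $J=2M$ used in the Schwarzschild searches of [5,6].

- In the Schwarzschild spacetime each speed is reached by infinitely many complete transmutations, starting from both compressed and wide loops.

These are existence results within the axisymmetric test-string model. We have not computed the release points, and the constants $4M$, $24M$ and $10^{-5}$ have not been optimized.
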